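\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\fA{\mathfrak A}
\newcommand\fB{\mathfrak B}
\newcommand\fC{\mathfrak C}
\newcommand\fD{\mathfrak D}
\newcommand\fH{\mathfrak H}
\newcommand\fK{\mathfrak K}
\newcommand\fM{\mathfrak M}
\newcommand\fZ{\mathfrak Z}
\newcommand\bfZ{{\bf Z}}
\newcommand\bfC{{\bf C}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1.}\ }
\newcommand{\epf}{\ {\it End of Proof.}\medskip}

\begin{document}
\thispagestyle{empty}
\begin{center}
{\Huge\bf
Spectral Gap, Compact Operators\\[4pt]
and Split Property\\[8pt]
in Quantum Spin Chains}
\\
\bigskip\bigskip
Claude. Autonomous unpublished manuscript
\end{center}
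\bigskip\bigskip
{\bf Abstract:}
We give a short proof that a gapped pure ground state of a spin or Fermion chain has the split property.
The proof needs no area law, no clustering estimate and no Haag duality.
A resolvent expansion puts a compact operator into the $C^*$-algebra generated by the half chain algebra
and its commutant, and for a hyperfinite factor this is possible only in type I.
We also give a short and independent proof that a gapped, translationally invariant and $U(1)$ invariant
pure ground state is a product state for spin $1/2$, and is the Fock or anti-Fock state for spinless Fermions.
\\
\\
{\bf Keywords:} quantum spin chain, spectral gap, split property, hyperfinite factor,
$U(1)$ gauge symmetry.
\\
{\bf AMS subject classification:} 82B10, 46L60

\newpage
\section{Introduction.}\label{Intro}
We give new proofs of the two main theorems of T.~Matsui's article \cite{M08}.
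One says that a spectral gap makes the two halves of an infinite chain statistically independent,
which is known as the {\it split property}.
The other rules out a gap for non-trivial $U(1)$ invariant ground states of models such as
$$
H=\sum_{j}\big(\sigma_x^{(j)}\sigma_x^{(j+1)}+\sigma_y^{(j)}\sigma_y^{(j+1)}
+\kappa\,\sigma_z^{(j)}\sigma_z^{(j+1)}\big)
$$
and
$$
H=\sum_{j}\big(c_j^*c_{j+1}+c_{j+1}^*c_j+\kappa\, c_j^*c_jc_{j+1}^*c_{j+1}\big).
$$
We begin with the latter. The definitions are recalled in Section \ref{Cstar}.

\begin{theorem}\label{th:main}
Let $H$ be a translationally invariant finite range Hamiltonian on $\bfZ$, and let $\varphi$ be a pure
ground state of $H$ which is invariant under translations and $U(1)$ gauge transformations.
\\
(i) For the spin $1/2$ chain, if $\varphi$ is not a product state, then the effective Hamiltonian $H_\varphi$
has no spectral gap.
\\
(ii) For spinless Fermions, if $\varphi$ is neither the Fock state $\psi_F$ nor the anti-Fock state $\psi_{AF}$,
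then $H_\varphi$ has no spectral gap.
\end{theorem}

Gauge invariance of $H$ itself is not required.
Results of this kind go back to \cite{LSM} and \cite{AL}; see also \cite{YOA} and \cite{Koma}.
The most elementary proofs we know, those of H.~Tasaki \cite{T18,T22}, estimate the energy of a slowly varying twist
and then relate the twist to the filling. In \cite{M08} the theorem is deduced from the split property
through representations of the Cuntz algebra.
We use neither. The gap inequality, applied to the charge of an interval, bounds the variance of that charge.
An argument of M.~Aizenman, S.~Goldstein and J.~L.~Lebowitz \cite{AGL}, which we reproduce in a few lines,
then makes the density an integer.

Most of the article concerns the second theorem. Here $\psi_L$ and $\psi_R$ denote states of the observables
in $(-\infty,0]$ and in $[1,\infty)$.

\begin{theorem}\label{th:split}
Let $H$ be a finite range Hamiltonian on $\bfZ$ with uniformly bounded terms, and let $\varphi$ be a pure ground state
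such that $H_\varphi$ has a spectral gap.
\\
(i) For a quantum spin chain, $\varphi$ is unitarily equivalent to a product state $\psi_L\otimes\psi_R$.
\\
(ii) For Fermions with finitely many components per site, suppose that $\varphi$ is translationally invariant or,
more generally, even. Then $\varphi$ is quasi-equivalent to a graded product $\psi_L\otimes_{\bfZ_2}\psi_R$ of even states.
\end{theorem}

In (ii), quasi-equivalence cannot be replaced by unitary equivalence (Remark \ref{rmk:Kitaev}).

The proof in \cite{M08} combines uniform exponential clustering, a theorem on Bell's inequality, and Haag duality
for translationally invariant pure states. The proof of that duality was later found to contain a mistake;
see \cite{M13}, and \cite{LvL} for the present status of the question.
Matsui \cite{M13,M20} then derived the split property from an infinite volume version of M.~B.~Hastings'
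area law \cite{Hastings}. A detailed account for spins and Fermions is given by A.~Ukai \cite{Ukai}; see also
\cite[Section 4.4]{DFC}. On this route one approximates the ground state projection by a product of three
localized operators, using Lieb--Robinson bounds, and an entropy argument plays the error of the approximation
against its size. The other standard proof of the area law \cite{AKLV} balances error against Schmidt rank by
polynomial approximation.

Our point is that the split property requires no such balance, and no rate of approximation at all.
For a spin chain, let $\fM$ be the von Neumann algebra of the left half. The proof has three steps.
\\
(1) Remove the interaction $h$ across the origin. By the Borchers--Arveson theorem, the resolvent of $H_\varphi-h$
lies in the $C^*$-algebra $C^*(\fM,\fM')$.
\\
(2) Restore $h$ by a Neumann series. Because of the gap, the ground state projection lies in $C^*(\fM,\fM')$.
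\\
(3) If $\fM$ is a hyperfinite factor and $C^*(\fM,\fM')$ contains a non-zero compact operator, then $\fM$ is of type I.
\\
Fermions need two short algebraic additions, and no Jordan--Wigner transformation.

The conclusion of (2) is a qualitative form of Hastings' factorization.
Step (3) follows from known results on operator algebras \cite{Connes,EL}, and compact operators in $C^*(\fM,\fM')$
are familiar from the theory of full factors \cite{Connes,Marrakchi}. We prove (3) directly, so that neither
the theory of injective factors nor their classification is used.
What is new, to our knowledge, is the derivation of the split property along these lines.
Unlike the area law, it gives no bound on the entropy.

Section \ref{Cstar} fixes the notation and states the textbook results we quote.
Step (3) is proved in Section \ref{Hyper}, Theorem \ref{th:split} in Section \ref{SecSplit},
and Theorem \ref{th:main} in Section \ref{SecU1}. The last section can be read directly after Section \ref{Cstar}.

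\section{Infinite Volume Ground States and Spectral Gap.}\label{Cstar}
We treat spins and Fermions together. The algebra $\fA$ of quasi-local observables is either the infinite tensor product
of copies of a full matrix algebra over $\bfZ$, or the CAR algebra with finitely many annihilation operators at each site.
We write $\fA_\Lambda$ for the observables in $\Lambda\subset\bfZ$, $\tau_j$ for the lattice translations, and
$$\fA_L=\fA_{(-\infty,0]},\qquad \fA_R=\fA_{[1,\infty)} .$$
For Fermions, $\Theta$ is the automorphism changing the sign of every annihilation operator. For spins we put
$\Theta=\mathrm{id}$. The even and odd parts of $\fA_\Lambda$ are denoted by $(\fA_\Lambda)_\pm$.
Two odd elements with disjoint supports anticommute, and an even element commutes with every element of disjoint support.

A state is even if it is $\Theta$ invariant. The graded product of even states $\psi_L$, $\psi_R$ is the state with
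$$\psi_L\otimes_{\bfZ_2}\psi_R\,(ab)=\psi_L(a)\psi_R(b),\qquad a\in\fA_L,\ b\in\fA_R .$$
It is well known that a translationally invariant state $\varphi$ is even. Indeed, let $Q=Q^*$ be odd and local, and take
$N$ translates $Q_k$ with disjoint supports. Then $(\sum Q_k)^2=\sum Q_k^2$, so $N|\varphi(Q)|\le\sqrt N\norm Q$ for every $N$.

A Hamiltonian is a formal sum $H=\sum_X\Psi(X)$ over finite sets, with $\Psi(X)=\Psi(X)^*\in(\fA_X)_+$.
We assume that $\sup_X\norm{\Psi(X)}<\infty$ and that $\Psi(X)=0$ when the diameter of $X$ exceeds a fixed number.
Put $H_\Lambda=\sum_{X\subset\Lambda}\Psi(X)$ and $H_n=H_{[-n,n]}$. The time evolution
\begin{equation}\label{eq:dyn}
\alpha_t(Q)=\lim_{n\to\infty}e^{itH_n}Qe^{-itH_n},\qquad Q\in\fA,
\end{equation}
exists in norm, uniformly for bounded $t$ (\cite[Theorem 6.2.4]{BR2}; for Fermions see e.g.\ \cite{Ukai}).

A state $\varphi$ is a ground state if $\varphi(Q^*[H,Q])\ge0$ for all local $Q$.
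Let $\fH$ and $\Omega$ be its GNS space and vector. Since $\fA$ is simple and separable, we may regard it as an algebra of
operators on the separable space $\fH$. It is irreducible when $\varphi$ is pure.
The {\it effective Hamiltonian} is the selfadjoint operator $H_\varphi\ge0$ with
$H_\varphi\Omega=0$ and $e^{itH_\varphi}Qe^{-itH_\varphi}=\alpha_t(Q)$.
We use the same notion of gap as \cite{M08}.

\begin{df}
$H_\varphi$ has a spectral gap if its kernel is $\bfC\Omega$ and its spectrum does not meet $(0,g)$ for some $g>0$.
\end{df}
In that case every local $Q$ with $\varphi(Q)=0$ satisfies
\begin{equation}\label{eq:gap}
g\,\varphi(Q^*Q)\le (Q\Omega,H_\varphi Q\Omega)=\varphi(Q^*[H,Q]).
\end{equation}

For spin $1/2$ let $n_j=(1+\sigma_z^{(j)})/2$, and for spinless Fermions let $n_j=c_j^*c_j$.
The $n_j$ are commuting even projections. On $\fA_\Lambda$, with $\Lambda$ finite, the gauge transformation
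$\gamma_\theta$ is conjugation by $\exp(i\theta\sum_{j\in\Lambda}n_j)$.
The states $\psi_F$ and $\psi_{AF}$ are determined by $\psi_F(n_j)=0$ and $\psi_{AF}(n_j)=1$ for all $j$.

Besides elementary facts on operator algebras and on the minimal tensor product $\otimes_{\min}$,
the proof of Theorem \ref{th:split} quotes three results.
\begin{description}
\item[(A) Borchers--Arveson] \cite[Theorem 3.2.46]{BR1}.
Let $\fM$ be a von Neumann algebra, and let $H_0$ be selfadjoint and bounded below with
$e^{itH_0}\fM e^{-itH_0}=\fM$ for all $t$. Then there is a selfadjoint $K\ge0$ such that $e^{itK}\in\fM$ and
$e^{itK}ae^{-itK}=e^{itH_0}ae^{-itH_0}$ for all $a\in\fM$ and all $t$.
\item[(B) Tomita] \cite[Theorem 2.5.14]{BR1}.
Let $\xi$ be cyclic and separating for $\fM$, and let $S=J\Delta^{1/2}$ be the polar decomposition of the closure of
$a\xi\mapsto a^*\xi$. Then $\Delta$ is injective, $J$ is an antiunitary involution fixing $\xi$, and $J\fM J=\fM'$.
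\item[(C) Kadison] \cite[Proposition 3.13.6]{Ped}.
If $f$ is a pure state of a $C^*$-algebra and $f(a)=0$, then $a=l+m^*$ with $f(l^*l)=f(m^*m)=0$.
\end{description}

\section{Hyperfinite Factors and Compact Operators.}\label{Hyper}
In this section $\fM$ is a factor on a separable Hilbert space $\fH$. We assume that it is hyperfinite, that is,
generated by an increasing sequence of finite dimensional unital $*$-subalgebras $\fB_n$.
By $C^*(\fM,\fM')$ we mean the {\it norm} closed algebra generated by $\fM$ and $\fM'$.

\begin{theorem}\label{th:compact}
If $C^*(\fM,\fM')$ contains a non-zero compact operator, then $\fM$ has a minimal projection.
\end{theorem}

Hyperfiniteness enters only through the following known fact \cite{Connes,EL}.

\begin{pro}\label{pro:min}
The map $a\otimes b\mapsto ab$ extends to a $*$-homomorphism $\mu$ from $\fM\otimes_{\min}\fM'$ onto $C^*(\fM,\fM')$.
\end{pro}

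The maps $E_n$ in the proof are the generalized conditional expectations of L.~Accardi and C.~Cecchini \cite{AC}.
Their convergence is due to F.~Hiai and M.~Tsukada \cite{HT}. We obtain it from the description of $J$ by
M.~Rieffel and A.~Van Daele \cite{RvD}.

\pf{Proposition \ref{pro:min}}
It suffices to find unital completely positive maps $E_n:\fM\to\fB_n$ with $E_n(a)\to a$ strongly for each $a\in\fM$.
Indeed, the algebraic tensor product of $\fB_n$ and $\fM'$ is already a $C^*$-algebra, so multiplication is
contractive on it. The map $E_n\otimes\mathrm{id}$ is contractive as well. Hence, for $a_i\in\fM$ and $b_i\in\fM'$,
$$\Big\Vert\sum_i E_n(a_i)b_i\Big\Vert\le\Big\Vert\sum_i E_n(a_i)\otimes b_i\Big\Vert_{\min}
\le\Big\Vert\sum_i a_i\otimes b_i\Big\Vert_{\min}.$$
Letting $n\to\infty$ shows that $\mu$ is contractive. It is onto because the range of a $*$-homomorphism is closed.

Strong convergence of bounded sequences in $\fM$ does not depend on the faithful normal representation.
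So, to construct $E_n$, we let $\fM$ act on the GNS space $\fK$ of a faithful normal state, with cyclic and separating
vector $\xi$. Let $S,J,\Delta$ be as in (B). Let $p_n$ be the projection onto $\fB_n\xi$, and let $J_n$ be the
modular conjugation of $\fB_n$ on $p_n\fK$, extended by zero to $\fK$.
For $a\in\fM$, both $JaJ$ and $p_n$ commute with $\fB_n$, and hence so does $p_nJaJp_n$.
By (B) for $\fB_n$, there is a unique $E_n(a)\in\fB_n$ with
$$E_n(a)p_n=J_nJaJJ_n=(JJ_n)^*a\,(JJ_n).$$
This formula shows that $E_n$ is unital and completely positive, and that $E_n(a)\xi=J_nJa\xi$.
If $J_n\to J$ strongly, then $E_n(a)\xi\to a\xi$. As $\xi$ is separating and $\norm{E_n(a)}\le\norm a$,
this gives $E_n(a)\to a$ strongly.

It remains to show that $J_n\to J$. Regard $\fK$ as a real Hilbert space with inner product $\mathrm{Re}(\cdot,\cdot)$.
The closure of $\{a\xi: a=a^*\in\fM\}$ is the space of fixed vectors of $S$. Let $q$ be the orthogonal projection onto it.
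For $\zeta$ in the domain of $\Delta$ we have
$$(1+\Delta)\zeta=(1+S)\zeta+(\Delta-S)\zeta .$$
The first summand is fixed by $S$. The second is orthogonal to each fixed vector $\eta$, because
$(\eta,\Delta\zeta)=(S\zeta,\eta)$. Thus $q=(1+S)(1+\Delta)^{-1}$. Since $S$ is antilinear,
$iqi^{-1}=(1-S)(1+\Delta)^{-1}$, and therefore
$$D:=q-iqi^{-1}=J|D|,\qquad |D|=2\Delta^{1/2}(1+\Delta)^{-1}.$$
In the same way $D_n:=q_n-iq_ni^{-1}=J_n|D_n|$, where $q_n$ projects onto $\{a\xi:a=a^*\in\fB_n\}$.
The $q_n$ increase to $q$, so $D_n\to D$ and $|D_n|\to|D|$ strongly. Consequently
$$J_n|D|=D_n+J_n(|D|-|D_n|)\longrightarrow D=J|D|$$
strongly. The range of $|D|$ is dense, so $J_n\to J$.\epf

The next argument is the excision of pure states \cite{AAP}, used as in Kirchberg's slice lemma \cite[Lemma 4.1.9]{Ror}.

\pf{Theorem \ref{th:compact}}
Let $f$ be a pure state of $\fM$, let $a_1,\dots,a_k\in\fM$, and let $\varepsilon>0$.
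We claim that some non-zero projection $e\in\fM$ satisfies
\begin{equation}\label{eq:excise}
\norm{ea_ie-f(a_i)e}\le2\varepsilon\qquad(i=1,\dots,k).
\end{equation}
Write $a_i-f(a_i)1=l_i+m_i^*$ as in (C), and put $s=\sum_i(l_i^*l_i+m_i^*m_i)$. As $f(s)=0$, the operator $s$ is not
invertible, so its spectral projection $e$ for $[0,\varepsilon^2]$ is non-zero.
Then $\norm{l_ie}\le\varepsilon$ and $\norm{m_ie}\le\varepsilon$, which proves the claim. The same holds for $\fM'$.

By Proposition \ref{pro:min}, there is a non-zero $x\in\fM\otimes_{\min}\fM'$ such that $\mu(x)$ is compact.
Replacing $x$ by $x^*x$, we may assume $x\ge0$.
Tensor products of irreducible representations separate the points of $\fM\otimes_{\min}\fM'$, and product vectors
are total in each of them. Hence there are pure states $f$ of $\fM$ and $f'$ of $\fM'$ with $(f\otimes f')(x)>0$.
We scale $x$ so that this number is $1$.

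Choose a finite sum $y=\sum_i a_i\otimes b_i$ with $\norm{x-y}<1/4$.
By (\ref{eq:excise}) and its analogue for $\fM'$, there are non-zero projections $e\in\fM$ and $e'\in\fM'$ such that
$E=e\otimes e'$ satisfies $\norm{EyE-(f\otimes f')(y)E}<1/4$. It follows that $\norm{ExE-E}<3/4$.
Applying $\mu$, we obtain
$$\norm{p\,\mu(x)\,p-p}<1,\qquad p=ee'.$$
So the compact operator $p\mu(x)p$ is invertible on $p\fH$, and $p\fH$ is finite dimensional.
Since $\fM$ is a factor and $e'\neq0$, the homomorphism $a\mapsto ae'$ is injective on $\fM$.
It embeds $e\fM e$ into the operators on $p\fH$. Thus $e\fM e$ is non-zero and finite dimensional,
and any of its minimal projections is minimal in $\fM$.\epf

\section{Split Property and Spectral Gap.}\label{SecSplit}
We now assume the hypotheses of Theorem \ref{th:split}, and set
$$\fM=\big((\fA_L)_+\big)'',\qquad \fC=C^*(\fM,\fM').$$
The algebra $\fM$ is generated by the finite dimensional algebras $(\fA_{[-n,0]})_+$, and $\fA_R\subset\fM'$.
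For spins let $V=1$. For Fermions let $V=c+c^*$, where $c$ is an annihilation operator at the site $0$.
In both cases $V$ is a selfadjoint unitary, conjugation by $V$ preserves $\fM$, $\fM'$ and $\fC$, and
$\fA_L=(\fA_L)_++(\fA_L)_+V$. Hence
$$\fD=\fC+\fC V$$
contains $\fA$. It is a $C^*$-algebra, being a homomorphic image of the crossed product of $\fC$ by $\bfZ_2$.
For spins, $\fD=\fC$.

The center $\fZ$ of $\fM$ has dimension at most two. Indeed, for $z\in\fZ$ the elements $z+VzV$ and $zVzV$ of $\fZ$
commute with $(\fA_L)_+$, $\fA_R$ and $V$. By irreducibility they are scalars, so $z$ satisfies a quadratic equation.

\begin{pro}\label{pro:P}
The projection $P$ onto $\bfC\Omega$ belongs to $\fD$.
\end{pro}

\begin{pro}\label{pro:even}
$\fC$ contains a non-zero operator of finite rank.
\end{pro}

\pf{Proposition \ref{pro:P}}
Let $h\in\fA$ be the sum of the $\Psi(X)$ for which $X$ meets both half chains, and put $H_0=H_\varphi-h\ge-\norm h$.
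By (\ref{eq:dyn}) and the Dyson series, $e^{it(H_n-h)}e^{-itH_n}$ converges in norm to $e^{itH_0}e^{-itH_\varphi}$.
Therefore
$$e^{itH_0}Qe^{-itH_0}=\lim_{n\to\infty}e^{it(H_n-h)}Qe^{-it(H_n-h)},\qquad Q\in\fA .$$
For large $n$ we have $H_n-h=H_{[-n,0]}+H_{[1,n]}$. So conjugation by $e^{itH_0}$ preserves $(\fA_L)_+$,
and hence $\fM$ and $\fM'$.

Apply (A) to $\fM$ and to $\fM'$. We obtain $K\ge0$ and $K'\ge0$, with $e^{itK}\in\fM$ and $e^{itK'}\in\fM'$,
implementing this evolution on $\fM$ and on $\fM'$ respectively.
The evolution fixes $e^{isK}$ and $e^{isK'}$, so the three unitary groups commute with one another.
The group $e^{itH_0}e^{-itK}e^{-itK'}$ commutes with both $\fM$ and $\fM'$. It thus lies in the finite dimensional
algebra $\fZ$, and equals $e^{itz}$ with $z=z^*\in\fZ$. By the joint spectral calculus,
$$e^{-H_0}=e^{-K}e^{-K'}e^{-z}\in\fC .$$

Fix $\lambda>2\norm h$. The resolvent $R=(H_0+\lambda)^{-1}$ is obtained from $e^{-H_0}$ by the continuous function
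$s\mapsto(\lambda-\log s)^{-1}$, with value $0$ at $s=0$. So $R\in\fC$. Since $\norm{hR}<1$,
$$(H_\varphi+\lambda)^{-1}=\sum_{k=0}^\infty R\,(-hR)^k\in\fD .$$
By the gap, $1/\lambda$ is an isolated point of the spectrum of this operator, and its spectral projection is $P$.
Hence $P\in\fD$.\epf

\pf{Proposition \ref{pro:even}}
For spins this is Proposition \ref{pro:P}. For Fermions, consider $I=\fC\cap\fC V$, which is a two-sided ideal of $\fD$.

Suppose that $I$ contains some $y\ne0$. As $\fD$ is irreducible, there are $a,b\in\fD$ with $(\Omega,ayb\,\Omega)\ne0$.
Then $PaybP\in I$ is a non-zero multiple of $P$, so $P\in\fC$.

If $I=0$, then $\beta(x+yV)=x-yV$ ($x,y\in\fC$) defines a $*$-automorphism of $\fD$.
The projection $\beta(P)$ satisfies $\beta(P)\fD\beta(P)=\bfC\beta(P)$, so it has rank one by irreducibility.
Thus $P+\beta(P)\in\fC$ is non-zero and of finite rank.\epf

\pf{Theorem \ref{th:split}}
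The one or two minimal projections of $\fZ$ are central in $\fC$ and add up to $1$.
By Proposition \ref{pro:even}, for one of them, say $z$, the algebra $\fC z=C^*(\fM z,\fM'z)$ contains a non-zero
compact operator. Theorem \ref{th:compact}, applied to the hyperfinite factor $\fM z$ on $z\fH$,
gives a minimal projection $e$ of $\fM$. Define a state $f$ of $\fM$ by $eae=f(a)e$.

Let $\omega_\eta$ be the vector state of a unit vector $\eta\in e\fH$. Since $e$ commutes with $\fA_R$,
\begin{equation}\label{eq:vector}
\omega_\eta(ab)=(\eta,\,eae\,b\,\eta),\qquad a\in\fA_L,\ b\in\fA_R .
\end{equation}
For even $a$ this equals $f(a)\,\omega_\eta(b)$.

(i) For spins every $a$ is even, so $\omega_\eta$ is a product state. It is a vector state of the irreducible GNS
representation of $\varphi$, and so it is unitarily equivalent to $\varphi$.

(ii) It suffices to find an even convex combination $\omega$ of such states $\omega_\eta$ with
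\begin{equation}\label{eq:odd}
\omega(ab)=0\qquad\mbox{for all odd } a\in\fA_L \mbox{ and odd } b\in\fA_R .
\end{equation}
Then $\omega(ab)=0$ whenever $a$ is odd, while $\omega(ab)=f(a)\omega(b)$ whenever $a$ is even.
So $\omega$ is the graded product of its two restrictions, which are even. Being normal in the irreducible
representation on $\fH$, it is quasi-equivalent to $\varphi$.

As $\varphi$ is even, $\Gamma Q\Omega=\Theta(Q)\Omega$ defines a selfadjoint unitary $\Gamma\in\fM'$ implementing $\Theta$.
Choose a unit vector $\eta\in e\fH$ with $\Gamma\eta=\pm\eta$, so that $\omega_\eta$ is even.
If $eae=0$ for all odd $a\in\fA_L$, we take $\omega=\omega_\eta$.

Otherwise, $v=ea_0e\neq0$ for some selfadjoint odd $a_0\in\fA_L$. For every odd $a\in\fA_L$ we have $a_0\fM a\subset\fM$, and so
$$v\cdot eae=e\,(a_0ea)\,e\in\bfC e .$$
Taking $a=a_0$, we may scale $a_0$ so that $v^2=e$. It then follows that $eae\in\bfC v$ for every odd $a\in\fA_L$.
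The operator $v$ anticommutes with $\Gamma$ and with each odd $b\in\fA_R$.
Thus $v\eta\in e\fH$ is again a unit eigenvector of $\Gamma$, and
$$(v\eta,\,vb\,v\eta)=(\eta,\,bv\,\eta)=-(\eta,\,vb\,\eta).$$
By (\ref{eq:vector}), the even state $\omega=\frac12(\omega_\eta+\omega_{v\eta})$ satisfies (\ref{eq:odd}).\epf

\begin{rmk}\label{rmk:Kitaev}
{\rm The equivalence in (ii) has to be read as quasi-equivalence, as in \cite{M13}. Kitaev's chain is the standard example.
Put $a_j=c_j+c_j^*$, $b_j=i(c_j-c_j^*)$, $w_j=ib_ja_{j+1}$ and $H=-\sum_j w_j$.
The state with all $w_j=1$ is a translationally invariant, pure and gapped ground state.
The strong limit $b_0\prod_{j<0}w_j$ is an odd central unitary of $\fA_L''$.
For a pure graded product of even states, on the other hand, $\fA_L''$ is a factor.}
\end{rmk}

\begin{rmk}
{\rm Finite range was used only for (\ref{eq:dyn}) and for the existence of $h$.
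Theorem \ref{th:split} therefore holds whenever (\ref{eq:dyn}) holds and $h_n=H_n-H_{[-n,0]}-H_{[1,n]}$ converges in norm
to some $h$. One simply writes $H_n-h_n$ for $H_n-h$ in the proof of Proposition \ref{pro:P}.}
\end{rmk}

\section{$U(1)$ Gauge Symmetry.}\label{SecU1}
Theorem \ref{th:main} is a consequence of the following proposition.
The first paragraph of its proof is the usual single mode estimate. The rest is the argument of \cite{AGL} in our setting.

\begin{pro}\label{pro:density}
Let $\varphi$ be as in Theorem \ref{th:main}. If $H_\varphi$ has a spectral gap, then $\rho=\varphi(n_0)$ is an integer.
\end{pro}

\pf{Proposition \ref{pro:density}}
Put $Q_\ell=\sum_{j=1}^\ell(n_j-\rho)$. Since $\varphi$ and $Q_\ell$ are gauge invariant, $\varphi(Q_\ell[H,Q_\ell])$ does
not change if each $\Psi(X)$ is replaced by its average over $\gamma_\theta$.
An averaged term commutes with $Q_\ell$ unless $X$ meets both $[1,\ell]$ and its complement.
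So the averaged Hamiltonian $\overline H$ satisfies $\Vert[\overline H,Q_\ell]\Vert\le C$, with $C$ independent of $\ell$.
By (\ref{eq:gap}) and the Schwarz inequality, $g\,\varphi(Q_\ell^2)\le C\varphi(Q_\ell^2)^{1/2}$, that is,
\begin{equation}\label{eq:var}
\varphi(Q_\ell^2)^{1/2}\le C/g .
\end{equation}

Let $\nu$ be the joint distribution of the $n_j$ in $\varphi$, a shift invariant probability measure on $\{0,1\}^{\bfZ}$.
Let $T$ be the shift on $L^2(\nu)$, with $Tn_j=n_{j+1}$.
If $F$ is a function of finitely many $n_j$, every weak limit point of $\tau_\ell(F)$ on $\fH$ as $\ell\to\infty$
commutes with $\fA$. By purity it is the scalar $\varphi(F)$.
By density, $T^\ell F\to\int F\,d\nu$ weakly for all $F\in L^2(\nu)$.

By (\ref{eq:var}), the real functions $Q_\ell$ have a weak limit point $G$ in $L^2(\nu)$.
From $Q_\ell-TQ_\ell=n_1-T^\ell n_1$ we get $G-TG=n_1-\rho$.
As $n_1$ is integer valued, $u=e^{2\pi iG}$ satisfies $Tu=e^{2\pi i\rho}u$.
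The sequence $(u,T^\ell u)=e^{2\pi i\rho\ell}$ converges by the previous paragraph, so $e^{2\pi i\rho}=1$.\epf

\pf{Theorem \ref{th:main}}
Suppose that $H_\varphi$ has a spectral gap. As $0\le\rho\le1$, Proposition \ref{pro:density} gives $\varphi(n_j)=0$ for all $j$,
or $\varphi(n_j)=1$ for all $j$. On each finite $\Lambda$, the state $\varphi$ is then supported by the rank one projection
$\prod_{j\in\Lambda}(1-n_j)$, or by $\prod_{j\in\Lambda}n_j$.
For spins it is the product state with all spins down or all spins up. For Fermions it is $\psi_F$ or $\psi_{AF}$.\epf

\end{document}
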